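\documentclass[prb,amsfonts,amssymb,amsmath]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cM}{{\cal M}}
\newcommand{\bM}{\mathbb{M}}
\begin{document}

\title{Generalized Seesaw Vacua and a Sixth-Power Bound on the Neutrino Mass\\ in the Modified O'Raifeartaigh Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the modified O'Raifeartaigh model, with arbitrary flavor structure, has a vacuum that realizes the generalized seesaw mechanism. In the supersymmetric vacuum proposed earlier for this purpose, the two seesaw contributions cancel exactly. On the supersymmetry-breaking branch we analyze the one-loop potential to all orders in the breaking. With one right-handed neutrino of mass $M$ and mixing angle $\theta$, every stationary point with a seesaw spectrum has a light mass $\mu_1\le(\ln4)M\tan^6\theta$, and the constant is optimal. A bound of the same order, $m_D^6/M^5$, is proved for any number of right-handed neutrinos. Conversely, we construct seesaw vacua that attain the sixth power. They have no sneutrino condensate, and they reproduce any light spectrum containing two masses with ratio below $5+2\sqrt6$. This covers every spectrum allowed by oscillation data. Two left-handed flavors suffice, while the one-flavor model has no seesaw vacuum.
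(Keywords: Supersymmetry Breaking, Neutrino Physics, Effective Potentials, Metastable Vacua)
\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses are the clearest laboratory evidence that the standard model is incomplete. The seesaw mechanism traces their smallness to a large right-handed Majorana mass~\cite{seesaw}. Its generalized, or type I+II, form also contains a small left-handed Majorana mass~\cite{typeII}. With supersymmetry (SUSY), a natural origin for the large mass is the vacuum expectation value (VEV) of the flat direction $X$ of the O'Raifeartaigh model~\cite{OR}. The seesaw scale is then fixed by the effective potential, and one has to ask whether that potential has a minimum in the right place.

The known results concern mostly small $X$. If the left-handed Majorana mass $m_L$ is absent, all $R$-charges are $0$ or $2$, and the origin is a local minimum at one loop~\cite{Shih,CKST}. Intriligator, Seiberg and Shih added a small $m_L$ to the one-flavor model~\cite{ISS}. They found SUSY vacua at large $X$, and a metastable vacuum in which the right-handed mass is only of order $m_L$. Ohsaku interpreted the fields as neutrinos, and concluded from a mean-field one-loop calculation that the SUSY vacuum realizes the generalized seesaw mechanism~\cite{Ohsaku}. Marqu\'es and Schaposnik classified the SUSY vacua, runaways and tachyon-free regions of larger families with explicit $R$ breaking~\cite{MS}. Cancellations between type I and type II terms have been studied as relations among input parameters~\cite{cancel}. The attraction of moduli to points with extra light particles is also a familiar idea~\cite{beauty}. To our knowledge, neither a seesaw vacuum on the SUSY-breaking branch of this model nor a bound on its spectrum has been obtained.

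In this paper we treat the model with any number of flavors and establish the following.

(i) For invertible $m_L$, a classical vacuum either has vanishing sneutrino fields or is supersymmetric. In the second case the neutrino mass matrix is exactly singular. This simple observation corrects the conclusion of Ref.~\cite{Ohsaku}.

(ii) On the SUSY-breaking branch, stationarity of the one-loop potential forces a light mass to be at most of order $m_D^6/M^5$, where the usual seesaw estimate is $m_D^2/M$. The precise statements are Eqs.~(\ref{bound1}) and (\ref{bound2}).

(iii) Seesaw vacua do exist on this branch. They attain the sixth power and accommodate the observed neutrino masses. The cancellation between the type I and type II terms is produced by the VEV of $X$.

(iv) In the one-flavor model, every SUSY-breaking vacuum has a mass ratio below $3$ or a mixing $\sin^2\theta>0.16$.

Section II derives these results with component fields. Section III compares them with the superspace calculation, and Sec.~IV concludes. Throughout, $\|\cdot\|$ is the Euclidean or operator norm, $t$ is the squared Euclidean momentum, and $t$ integrals run from $0$ to $\infty$ unless limits are shown.

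\section{Component Field Formalism}

\subsection{The Classical Solution}

We take a singlet $X$, $n_+$ right-handed superfields $\Phi_+$ and $n_-$ left-handed superfields $\Phi_-$, with canonical kinetic terms and
\begin{equation}
W=fX+\frac g2X\,\Phi_+^TY\Phi_++\Phi_+^Tm_D\Phi_-+\Phi_-^Tm_L\Phi_- .
\label{W}
\end{equation}
All couplings may be complex, $fg\ne0$, $Y$ and $m_L$ are symmetric, and $Y$ is invertible. For $n_+=1$ we set $Y=1$. The model of Refs.~\cite{ISS,Ohsaku} has $n_+=n_-=1$. There is a ${\bf Z}_2$ matter parity $\Phi_\pm\to-\Phi_\pm$. We write
\begin{equation}
x=g\phi_X,\qquad F=|gf|,\qquad
\cM(x)=\begin{pmatrix}xY&m_D\\ m_D^T&2m_L\end{pmatrix},\qquad \phi=\begin{pmatrix}\phi_+\\ \phi_-\end{pmatrix}.
\end{equation}
The derivatives of $W$ are $W_X=f+\frac g2\phi_+^TY\phi_+$ and $W_\phi=(W_+,W_-)=\cM\phi$. The tree potential is $V^{tree}=|W_X|^2+\|W_\phi\|^2$, and its stationarity in $\phi_\pm$ requires
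\begin{equation}
xY\overline{W}_++m_D\overline{W}_-+gY\phi_+\overline{W}_X=0,\qquad
m_D^T\overline{W}_++2m_L\overline{W}_-=0 .
\label{stat}
\end{equation}

We use one known fact~\cite{Ray,KS}. At a stationary point of a Wess--Zumino model with a positive semidefinite scalar mass matrix, $W_{ijk}\overline W_j\overline W_k=0$ for every $i$. For $i$ along $\Phi_+$ this reads $\overline W_XY\overline W_+=0$, which leaves two cases.

If $W_X=0$, Eq.~(\ref{stat}) says $\cM\overline W_\phi=0$. Then $\|W_\phi\|^2=\phi^T\cM\overline W_\phi=0$, and the point is supersymmetric.

If $W_X\neq0$, then $W_+=0$. For invertible $m_L$, Eq.~(\ref{stat}) gives $W_-=0$ and then $\phi_+=0$. Finally $W_-=2m_L\phi_-=0$ gives $\phi_-=0$.

For invertible $m_L$, the only tachyon-free stationary points are therefore SUSY vacua and points of the valley $\phi=0$, on which $x$ is arbitrary and $V^{tree}=|f|^2$. Our results on the valley will not need $m_L$ to be invertible.

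\subsection{The Sneutrino Condensate}

In a SUSY vacuum $W_X=0$ forces $\phi_+\neq0$, so the sneutrinos condense and break matter parity. The equations $W_\phi=0$ then give, for $x\ne0$,
\begin{equation}
\cM\phi=0,\qquad \bigl[\,2m_L-m_D^T(xY)^{-1}m_D\,\bigr]\phi_-=0,\qquad \phi_-\neq0 .
\label{cancel}
\end{equation}
The bracket is the generalized seesaw mass matrix. Its two terms cancel exactly along the condensate. Since Eq.~(\ref{cancel}) follows from the superpotential, it is not corrected in perturbation theory~\cite{GSR}.

For one flavor we may take $m_D,m_L>0$, and Eq.~(\ref{cancel}) gives $x=m_D^2/2m_L$. The condensate mixes $\psi_X$ with $\psi_+$ through an entry of modulus $\sqrt{2F}$, whose phase can be absorbed in $\psi_X$. The three fermion masses are the moduli of the roots of
\begin{equation}
\omega^3-(x+2m_L)\omega^2-2F\omega+4Fm_L=0 .
\end{equation}
For small $F$ the light roots are $\pm[4Fm_L/(x+2m_L)]^{1/2}+O(F)$. They form a pseudo-Dirac pair containing $\psi_X$, with a mass that vanishes with $f$. For $F\gg m_D^2$ one root approaches the bare mass $2m_L$. Neither regime gives the seesaw value. Reference~\cite{Ohsaku} quotes a light eigenvalue of $\cM$ of order $m_L$, but its mass formula, Eq.~(33) there, vanishes on the classical solution. A seesaw vacuum must be sought in the valley.

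\subsection{The One-loop Effective Potential}

At fixed $x$, $F$, $Y$, $m_D$ and $m_L$, the loop expansion is an expansion in $|g|^2$. We work at weak coupling, where the valley is lifted by the Coleman--Weinberg potential~\cite{CW}. Following Ref.~\cite{Shih}, define
\begin{equation}
\bM=\begin{pmatrix}0&\cM^\dagger\\ \cM&0\end{pmatrix},\qquad
\hat Y=\begin{pmatrix}0&Y^\dagger\\ Y&0\end{pmatrix},
\end{equation}
where $\hat Y$ acts on the right-handed components only. The squared mass matrices of neutrinos and sneutrinos are $\bM^2$ and $\bM^2+F\hat Y$. The phase of $Y$ in $\hat Y$ can be changed freely by rephasing $\phi$, which leaves $\bM^2$ invariant. Up to an $x$-independent divergence,
\begin{equation}
V=\frac1{32\pi^2}\int dt\,t\,\ln\frac{\det(t+\bM^2+F\hat Y)}{\det(t+\bM^2)} .
\label{V}
\end{equation}
We consider only points at which all squared sneutrino masses are positive, after discarding fields that are completely decoupled. Such a point is called a \emph{SUSY-breaking vacuum} if it is a local minimum of $V$. It preserves matter parity, and $\psi_X$ is the goldstino. The neutrino masses $\mu_i$ are the singular values of $\cM$.

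Let $n_+=1$. Choose a unitary $U$ with $U^T\cM U={\rm diag}(\mu_i)$, and put $u_i=U_{+i}$. Define
\begin{equation}
G(t)=\bigl[(t+\cM^\dagger\cM)^{-1}\bigr]_{++}=\sum_i\frac{|u_i|^2}{t+\mu_i^2},\qquad
H(t)=\bigl[(t+\cM^\dagger\cM)^{-1}\cM^\dagger\bigr]_{++}=\sum_i\frac{u_i^2\mu_i}{t+\mu_i^2}.
\end{equation}
Since $Y$ has rank one, the ratio of determinants in Eq.~(\ref{V}) is $1-F^2G^2$. Positivity of the squared sneutrino masses means
\begin{equation}
y\equiv FG(0)<1 .
\end{equation}
We differentiate the inverse matrices and use $1-\cM(t+\cM^\dagger\cM)^{-1}\cM^\dagger=t(t+\cM\cM^\dagger)^{-1}$. This gives
\begin{equation}
\partial_xG=-GH,\qquad \partial_xH=-H^2,\qquad \partial_{\bar x}H=tG^2 .
\label{flow}
\end{equation}
Set $\chi=(1-F^2G^2)^{-1}$, which is at least $1$ and decreases with $t$. In units of $F^2/16\pi^2$,
\begin{eqnarray}
\partial_xV&=&S\equiv\int dt\,t\chi G^2H,\label{S}\\
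\partial_x^2V&=&-\int dt\,t\chi G^2(2\chi+1)H^2,\qquad
\partial_x\partial_{\bar x}V=\int dt\,t\chi G^2\bigl(tG^2-2\chi|H|^2\bigr).\label{hess}
\end{eqnarray}
The eigenvalues of the Hessian are $2(\partial_x\partial_{\bar x}V\pm|\partial_x^2V|)$. If $H$ is a real function times a constant phase, the smaller one is $2Q$, with
\begin{equation}
Q=\int dt\,t\chi G^2\bigl[tG^2-(4\chi+1)|H|^2\bigr].
\label{Q}
\end{equation}
These formulas hold to all orders in $F$ and involve no seesaw expansion.

\subsection{The Upper Bound on the Light Mass}
\label{sec:bound}

We keep $n_+=1$ and omit states with $u_i=0$, which do not enter $V$. Let $M$ be the largest mass and $u_h$ its mixing element, with $|u_h|=\cos\theta$. The other states are called light, and $\mu_1$ is the smallest of their masses. We prove that \emph{if all light masses are at most $M/3$, every stationary point of $V$ obeys}
\begin{equation}
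\mu_1\le(\ln4)\,M\tan^6\theta .
\label{bound1}
\end{equation}

Multiply $H$ by a phase so that $u_h^2>0$. Split $G=G_h+G_l$ into heavy and light parts, and put $H_l=\sum_{\rm light}|u_i|^2\mu_i/(t+\mu_i^2)$. Then ${\rm Re}\,H\ge MG_h-H_l$ and $H_l\le MG_l/3$. If $G_l=0$, then $S\neq0$, so we may define $q=G_h/G_l$. This ratio increases with $t$. Expanding,
\begin{eqnarray}
G^2\,{\rm Re}\,H&\ge&MG_h^3+G_h^2(2MG_l-H_l)+G_hG_l(MG_l-2H_l)-G_l^2H_l\nonumber\\
&\ge&MG_h^3-(1-q)G_l^2H_l .
\end{eqnarray}

Next let $\rho=G(t)/G(0)$ and $\rho_l=G_l(t)/G_l(0)$. Since $q$ increases, $\rho\ge\rho_l$, and
\begin{equation}
1-\rho\ge\frac{G_l(0)-G_l(t)}{G(0)}=\frac{1-\rho_l}{1+q(0)}\ge\frac{1-\rho_l}{1+q(t)} .
\end{equation}
The condition $y<1$ gives $\chi\le(1-\rho^2)^{-1}\le(1+q)/(1-\rho_l^2)$. Hence $(1-q)\chi\le(1-\rho_l^2)^{-1}$. Using also $\chi\geq1$, we find that $S=0$ implies
\begin{equation}
\frac{\cos^6\theta}{2M}=\int dt\,tMG_h^3\le\int dt\,\frac{tG_l^2H_l}{1-\rho_l^2}.
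\label{step}
\end{equation}

The right side involves only light states. Put $p_i=|u_i|^2/\sin^2\theta$, $K=\sin^2\theta/G_l$ and $K_0=K(0)$. The Cauchy--Schwarz inequality gives $dK/dt\ge1$. Therefore
\begin{equation}
\frac{G_l^2}{1-\rho_l^2}=\frac{\sin^4\theta}{K^2-K_0^2}\le\frac{\sin^4\theta}{t(t+2K_0)} .
\end{equation}
After integration, the right side of Eq.~(\ref{step}) is at most
\begin{equation}
\frac{\sin^6\theta}{\sqrt{K_0}}\sum_ip_i\,k(v_i),\qquad v_i=\frac{K_0}{\mu_i^2},\qquad
k(v)=\frac{\sqrt v\,\ln2v}{2v-1}=\frac{z}{\sqrt2\,\sinh z},\qquad z=\tfrac12\ln2v .
\end{equation}
Here $\sum p_iv_i=1$ and $v_i\le a\equiv K_0/\mu_1^2$, so $a\ge1$.

We claim that $\sum p_ik(v_i)\le\sqrt a\ln2$. For $a\ge1.1$ this follows from $k\le1/\sqrt2<\sqrt{1.1}\,\ln2$. For $a<1.1$ we use three properties of $k$:
\begin{itemize}
\item for $v\ge1$, $k(v)\le k(1)=\ln2$;
\item for $\frac12\le v\le1$, $|k'|=k(\coth z-1/z)/2v\le z/(3\sqrt2)<\frac13$;
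\item for $v\le\frac12$, $k\le1/\sqrt2<\ln2+\frac16$.
\end{itemize}
They imply $k(v)\le\ln2+(a-v)/3$ on $0<v\le a$. The sum is thus at most $\ln2+(a-1)/3$. This does not exceed $\sqrt a\ln2$, because $(\sqrt a+1)/3<\ln2$.

The right side of Eq.~(\ref{step}) is therefore at most $(\ln2)\sin^6\theta/\mu_1$, which proves Eq.~(\ref{bound1}).

\subsection{Several Right-Handed Neutrinos}

Now let $n_\pm$, $Y$, $m_D$ and $m_L$ be arbitrary. Denote the singular values of $xY$ by $M_a$ and the smallest by $M_0>0$. Put $d=\|m_D\|$ and $b=|f/\phi_X|$. We prove that \emph{at every stationary point of $V$ with $d\le M_0/10$ and $b\le M_0/4$, the smallest neutrino mass obeys}
\begin{equation}
\mu_1\le81\,d^6\,\frac{\sum_aM_a^{-3}}{\sum_aM_a^2}\le81\,\frac{d^6}{M_0^5}.
\label{bound2}
\end{equation}

Order the doubled space into its $+$ and $-$ parts. The $++$ block $R$ of $\bM$ is Hermitian, with eigenvalues $\pm M_a$. The $+-$ block $B$ has norm $d$. By the freedom of phase noted above, the sneutrino mass matrix may be taken to be either of $A_\pm=\bM^2\pm bR$.

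Let $D=(t+\bM^2)^{-1}$, and let ${\cal G}$ be the average of $(t+A_\pm)^{-1}$. Applying the resolvent identity twice gives
\begin{equation}
{\cal G}-D=b^2DR\,{\cal G}RD\ge0 .
\end{equation}
The radial derivative $x\partial_x+\bar x\partial_{\bar x}$, taken at fixed $F$, sends $\bM^2$ to $\bM R+R\bM$. Consequently
\begin{equation}
(x\partial_x+\bar x\partial_{\bar x})V=\frac{b^2}{16\pi^2}\int dt\,t\,T,\qquad
T={\rm Re}\Tr\bigl[\Gamma R\,{\sf H}R\,{\sf G}R\bigr],
\label{radial}
\end{equation}
where $\Gamma$, ${\sf H}$ and ${\sf G}$ are the $++$ blocks of ${\cal G}$, $D\bM$ and $D$. In particular $\Gamma\ge{\sf G}$.

Put $p=\sqrt t$, $\mu_0=\min(\mu_1,M_0)$, $s=(t+\mu_0^2)^{1/2}$ and $e=d^2/s^2$. Both $Z=(R-ip)^{-1}$ and $(\bM-ip)^{-1}$ have norm at most $1/s$. We write $\Gamma=Z\tilde\Gamma Z^\dagger$, ${\sf H}=Z\tilde HZ^\dagger$ and ${\sf G}=Z\tilde GZ^\dagger$, and establish
\begin{equation}
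\|\tilde G-1\|\le3e,\qquad\|\tilde H-R\|\le\frac{d^2}s,\qquad\|\tilde\Gamma\|\le4\Bigl(1+\frac{d^2}t\Bigr).
\label{three}
\end{equation}

Let $N=(-\Lambda B^\dagger Z,\ \Lambda)$ be the lower block row of $(\bM-ip)^{-1}$, where $\Lambda$ is its $--$ block. The upper block row is $Z[(1,0)-BN]$. With $\Xi=B\Lambda B^\dagger Z$ we obtain
\begin{equation}
\tilde G=1+\Xi+\Xi^\dagger+BNN^\dagger B^\dagger ,
\end{equation}
which gives the first estimate.

The matrix ${\sf H}$ is the Hermitian part of $Z(1+\Xi)$. Hence $\tilde H-R$ is the Hermitian part of $B\Lambda B^\dagger Z(R+ip)$. Since $Z(R+ip)$ is unitary, the second estimate follows.

For any vector $w=(w_+,w_-)$,
\begin{equation}
w^\dagger A_\pm w\ge\|Rw_++Bw_-\|^2-\frac b{M_0}\|Rw_+\|^2\ge\frac14\|Rw_+\|^2-d^2\|w_-\|^2 .
\end{equation}
Together with $A_\pm\ge0$, this yields $\|(R-ip)w_+\|^2\le4(1+d^2/t)\,w^\dagger(t+A_\pm)w$. That is the third estimate.

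Now put $h=Z^\dagger RZ=R/(t+R^2)$ and $\eta=Rh$, so that $0\le\eta\le1$. Then $T={\rm Re}\Tr[\tilde\Gamma h\tilde Hh\tilde Gh]$. We insert $\tilde H=R+(\tilde H-R)$ and $\tilde G=1+(\tilde G-1)$. In the leading term we use $\tilde\Gamma\ge\tilde G\ge1-3e$, and in the others H\"older's inequality for traces. The result is
\begin{equation}
T\ge\Tr\eta h^2-3e\,(1+\|\tilde\Gamma\|)\Tr h^2-\|\tilde\Gamma\|(1+3e)\frac{d^2}s\Tr|h|^3 .
\end{equation}
Using Eq.~(\ref{three}) and $p\le s$,
\begin{equation}
tT\ge t\Tr\eta h^2-\Bigl(15d^2+\frac{12d^4}{s^2}\Bigr)\Tr h^2-4\Bigl(d^2p+\frac{4d^4}p+\frac{3d^6}{s^3}\Bigr)\Tr|h|^3 .
\end{equation}
For an eigenvalue $\pm M_a$ of $R$, the required integrals are
\begin{eqnarray}
&&\int dt\,t\eta h^2=\frac{M_a^2}2,\qquad\int dt\,h^2=1,\qquad
\int dt\,\frac{h^2}{s^2}\le\frac{1+2\ln(M_a/\mu_0)}{M_a^2},\nonumber\\
&&\int dt\,p|h|^3=\frac\pi8,\qquad\int dt\,\frac{|h|^3}p=\frac{3\pi}{8M_a^2},\qquad
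\int dt\,\frac{|h|^3}{s^3}\le\frac2{\mu_0M_a^3}.
\end{eqnarray}
The logarithmic bound follows from $h^2\le(t+M_a^2)^{-1}$.

If $d=0$, the integral in Eq.~(\ref{radial}) is positive and there is no stationary point. Otherwise set $\vartheta_a=d/M_a$ and $\zeta_a=d^6/(\mu_0M_a^5)$. From $\ln\zeta_a\le\zeta_a-1$ we have $1+2\ln(M_a/\mu_0)\le2\zeta_a+12\ln(1/\vartheta_a)$. Therefore
\begin{equation}
\frac12\int dt\,tT\ge\sum_aM_a^2\Bigl[\frac12-\Bigl(15+\frac\pi2\Bigr)\vartheta_a^2-6\pi\vartheta_a^4-144\vartheta_a^4\ln\frac1{\vartheta_a}-24(1+\vartheta_a^4)\zeta_a\Bigr].
\end{equation}
For $\vartheta_a\le0.1$ the bracket is at least $0.299-24.01\,\zeta_a$. Stationarity thus gives Eq.~(\ref{bound2}) with $\mu_0$ in place of $\mu_1$. The right side of Eq.~(\ref{bound2}) is smaller than $M_0$, so $\mu_0=\mu_1$, and the proof is complete.

\subsection{The Generalized Seesaw Vacuum}
\label{sec:exist}

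We return to $n_+=1$ and show that seesaw vacua exist. Choose light masses $\mu_i>0$, signs $\sigma_i=\pm1$, and weights $p_i\ge0$ with $\sum p_i=1$. Add a heavy state of mass $M$. Take a real orthogonal matrix $O$ with first row $(\cos\theta,\sqrt{p_i}\sin\theta)$, and set
\begin{equation}
\cM=O\,{\rm diag}(M,\sigma_i\mu_i)\,O^T,\qquad F=y/G(0),\qquad0<y<1 .
\label{inverse}
\end{equation}
The blocks of this matrix define the couplings of a model (\ref{W}) and a point $x$ of its valley. The function $H$ is real, so the point is a nondegenerate minimum if $S=0$ and $Q>0$.

Define
\begin{equation}
G_*=\sum_i\frac{p_i}{t+\mu_i^2},\qquad H_*=\sum_i\frac{\sigma_ip_i\mu_i}{t+\mu_i^2},\qquad
\chi_*=\Bigl[1-y^2\frac{G_*^2}{G_*(0)^2}\Bigr]^{-1},
\end{equation}
and let $S_*$, $Q_*$ be the integrals (\ref{S}), (\ref{Q}) formed with these functions. Let $M\to\infty$, while $M\tan^6\theta\to\kappa\in(0,\infty)$. The light data and $y$ may also vary, provided they converge to admissible values. Then
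\begin{equation}
\frac S{\sin^6\theta}\to S_*+\frac1{2\kappa},\qquad\frac Q{\sin^8\theta}\to Q_* .
\label{limit}
\end{equation}

To prove this, write $G=\sin^2\theta\,(G_*+j)$ and $H=\sin^2\theta\,(H_*+Mj)$. Here $j=\cot^2\theta/(t+M^2)$ and $\cot^2\theta=O(M^{1/3})$. We have $1\le\chi\le(1-y^2)^{-1}$, and $\chi\to\chi_*$ pointwise. The terms of $S/\sin^6\theta$ behave as follows.
\begin{itemize}
\item The term without $j$ tends to $S_*$ by dominated convergence.
\item Since $G_*$ and $|H_*|$ are bounded by a constant times $(t+1)^{-1}$, the terms with one and two factors of $j$ are $O(M^{-2/3}\ln M)$ and $O(M^{-1/3})$.
\item With $t=M^2\tau$, the cubic term is $(M\tan^6\theta)^{-1}\int d\tau\,\chi(M^2\tau)\,\tau(1+\tau)^{-3}$. It tends to $1/(2\kappa)$, because $\chi(M^2\tau)\to1$.
\end{itemize}
Apart from bounded factors $\chi$, the integral $Q$ is a quartic form in $t^{3/4}G$ and $t^{1/4}H$ with measure $dt/t$. The heavy parts satisfy
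\begin{equation}
\int\frac{dt}t(t^{3/4}j)^4=\int\frac{dt}t(t^{1/4}Mj)^4=\frac{\cot^8\theta}{3M^2}\to0 .
\end{equation}
H\"older's inequality and dominated convergence then give the second limit. As the argument applies to arbitrary convergent sequences, the limits are uniform on compact parameter sets.

Suppose that $S_*\ne0$. Reversing all $\sigma_i$ if necessary, we may take $S_*<0$. By Eq.~(\ref{limit}) and the intermediate value theorem, for every sufficiently large $M$ there is an angle at which $S=0$ exactly, and
\begin{equation}
M\tan^6\theta\to\frac1{2|S_*|}.
\label{kappa}
\end{equation}
If $Q_*>0$, this stationary point is a vacuum. Both $S_*$ and $Q_*$ are continuous at $y=0$, so for small $y$ their signs can be read off at $\chi_*=1$. We give three applications.

\emph{Optimality of the bound.} For a single light state of mass $\mu$,
\begin{equation}
2\mu|S_*|=2\int\frac{t\,dt}{(t+1)[(t+1)^2-y^2]}\to\ln4\qquad(y\to1).
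\end{equation}
The constant in Eq.~(\ref{bound1}) is therefore optimal for stationary points. For two light states of equal mass $\mu$ and opposite signs, put $\delta=|p_1-p_2|$. At $y=0$,
\begin{equation}
2\mu|S_*|=\delta,\qquad Q_*=\frac{2-5\delta^2}{6\mu^2}.
\end{equation}
Hence there are vacua with arbitrarily small $\theta$ in which $\mu_1/(M\tan^6\theta)$ is arbitrarily close to any number in $(0,\sqrt{2/5})$. The sixth power in Eqs.~(\ref{bound1}) and (\ref{bound2}) is optimal for true minima as well.

\emph{Prescribed spectra.} Take two states with masses $1$ and $r>1$, opposite signs and weights $\frac12$. Give weight zero to all other light states, whose masses are arbitrary. Let $I_{jk}=\int dt\,t(t+1)^{-j}(t+r^2)^{-k}$. Expanding Eq.~(\ref{Q}) at $y=0$ gives
\begin{eqnarray}
16Q_*&=&-\tfrac12(1+r^{-2})+4I_{21}+6I_{12}+4I_{03}\nonumber\\
&&+(10r-14)I_{31}+(20r-11-5r^2)I_{22}+(10r-10r^2-4)I_{13}.
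\end{eqnarray}
We substitute $I_{30}=\frac12$, $I_{03}=1/(2r^2)$, $I_{12}=(1-I_{21})/r^2$ and $(r^2-1)I_{jk}=I_{j,k-1}-I_{j-1,k}$. The result factorizes:
\begin{equation}
Q_*=\frac{10r-r^2-1}{32r^2(r^2-1)}\Bigl[2(r^2+1)I_{21}+r^2-3\Bigr].
\end{equation}
Since $t+r^2\le r^2(t+1)$, we have $I_{21}\ge1/(2r^2)$, and the bracket is at least $(r-1/r)^2$. At $r=1$ we already found $Q_*=\frac13$. Thus $Q_*>0$ for
\begin{equation}
1\le r<5+2\sqrt6=9.89\ldots
\label{window}
\end{equation}
At $y=0$, $S_*$ is a polynomial in $p_1$ that is nonzero at $p_1=1$. A small shift of the weights therefore secures $S_*\neq0$ while keeping $Q_*>0$.

We conclude that \emph{any light spectrum containing two nonzero masses with ratio in the range (\ref{window}) is realized exactly in a SUSY-breaking vacuum, for every sufficiently large heavy mass.} Oscillation data give $\Delta m^2_{21}\simeq7.5\times10^{-5}\,{\rm eV}^2$ and $|\Delta m^2_{31}|\simeq2.5\times10^{-3}\,{\rm eV}^2$~\cite{nufit}. The two heaviest neutrinos then have a mass ratio below $6$, for either ordering and any lightest mass. Every allowed spectrum is covered.

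In these vacua Eq.~(\ref{inverse}) gives
\begin{equation}
x\simeq M,\qquad\|m_D\|\simeq M\theta,\qquad2\|m_L\|\simeq M\theta^2 ,
\end{equation}
because the light states contribute only $O(M\theta^6)$ to the entries of $\cM$. This is the generalized seesaw hierarchy $x\gg\|m_D\|\gg\|m_L\|$.

\emph{The cancellation is dynamical.} It remains to show that the couplings need not be tuned against each other. Add one field to the model of Ref.~\cite{Ohsaku}:
\begin{equation}
W=fX+\frac g2X\Phi_+^2+m_D\Phi_+\Phi_1+m_L\Phi_1^2+\lambda\Phi_1\Phi_2 ,
\label{minimal}
\end{equation}
with positive $m_D$, $m_L$ and $\lambda$. The mass matrix has the anti-triangular form of the ``type III'' models of Ref.~\cite{MS}. A small $\lambda$ is technically natural, since $\lambda=0$ restores the phase symmetry of $\Phi_2$. Put
\begin{equation}
\tan\theta_0=\frac{2m_L}{m_D},\qquad\lambda=c\,\frac{(2m_L)^5}{m_D^4},\qquad F=\frac{y\lambda^2}{\sin^2\theta_0},\qquad
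x=\frac{m_D^2}{2m_L}+\frac{\lambda\,\xi}{\sin^2\theta_0},
\end{equation}
and let $\theta_0\to0$ at fixed $\lambda$, $c$, $y$ and real $\xi$.

At $\xi=0$ the $(\Phi_+,\Phi_1)$ block has the exact zero mode $\cos\theta_0\,\Phi_1-\sin\theta_0\,\Phi_+$. In the basis of this mode, $\Phi_2$ and the heavy mode, the heavy--light entries of $\cM$ are $O(\lambda/\theta_0)$. They shift the light block by $O(\lambda\theta_0^4)$ and rotate the eigenvectors by $O(\theta_0^5)$. The light masses, signs and weights therefore converge to those of
\begin{equation}
\lambda\begin{pmatrix}\xi&1\\1&0\end{pmatrix},
\end{equation}
and $\kappa=\lambda/c$. For this matrix $G_*(0)=\lambda^{-2}$ at every $\xi$, so $FG(0)\to y$.

At $\xi=0$ we have $H_*=0$, and hence $S_*=0$ and $Q_*>0$. Equation (\ref{hess}), applied to the light matrix, gives $dS_*/d\xi=\lambda Q_*$. There is thus a $\xi_0>0$ such that $Q_*>0$ on $[-\xi_0,0]$ and $S_*(-\xi_0)<0$. Let $c_0(y)=-2\lambda S_*(-\xi_0)$. For $0<c<c_0$, the limit $S_*+c/(2\lambda)$ changes sign on this interval.

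By Eq.~(\ref{limit}), \emph{for any $0<y<1$ and $0<c<c_0(y)$, and all sufficiently small $m_L/m_D$, the model (\ref{minimal}) has a SUSY-breaking vacuum at}
\begin{equation}
g\phi_X=\frac{m_D^2}{2m_L}\bigl[1+O(\theta_0^4)\bigr],\qquad\phi=0,
\end{equation}
\emph{with two light Majorana masses of order $\lambda$.} Only inequalities are imposed on the couplings. The VEV is the one sought in Ref.~\cite{Ohsaku}, but it is now fixed by the one-loop potential and there is no condensate. The vacuum is metastable, since $\det\cM=-\lambda^2x$ and SUSY vacua lie at $x=0$.

\subsection{The One-Flavor Model}

Finally we show that the extra field in Eq.~(\ref{minimal}) is necessary. Let $n_+=n_-=1$, with masses $1$ and $r$ in suitable units. Suppose that $V$ is stationary and $r\ge100$.

By Eq.~(\ref{S}), a combination of $u_1^2$ and $u_h^2$ with positive coefficients vanishes. The two therefore have opposite phases, $H$ is real up to a constant phase, and a minimum would require $Q\ge0$. Put $\beta=\cot^2\theta$. Equation (\ref{bound1}) gives $\beta\le(r\ln4)^{1/3}$, and hence $\beta/r<0.052$. Dropping a common factor $\sin^2\theta$,
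\begin{equation}
G=\frac1{t+1}+\frac\beta{t+r^2},\qquad|H|\ge\frac1{t+1}-0.052 .
\end{equation}
On $0\le t\le2$ we have $(t+1)G<1.002$ and $(t+1)|H|\geq0.844$, so $tG^2<5|H|^2$ there. Since $\chi\ge1$ and $\chi$ decreases, Eq.~(\ref{Q}) yields, up to a positive factor,
\begin{equation}
Q\le\chi(2)\Bigl[\int dt\,t^2G^4-5\int_0^2dt\,tG^2|H|^2\Bigr].
\end{equation}
Expanding $G^4$ and using $t\le t+1$ in the mixed terms gives
\begin{equation}
\int dt\,t^2G^4\le\frac13+\frac{4\beta(1+2\ln r)+6\beta^2+2\beta^3+\beta^4/3}{r^2}<0.43 .
\end{equation}
Here we replaced $\beta$ by its upper bound. Each term then decreases with $r$, and we evaluated it at $r=100$. On the other hand,
\begin{equation}
5\int_0^2dt\,tG^2|H|^2\ge5\int_0^2dt\,\frac{t\,[1-0.104(t+1)]}{(t+1)^4}=5\Bigl(\frac{10}{81}-0.104\cdot\frac29\Bigr)>0.50 .
\end{equation}
Thus $Q<0$, and the point is not a minimum.

Every SUSY-breaking vacuum of the one-flavor model therefore has $r<100$. If $r\ge3$, Eq.~(\ref{bound1}) gives $\cot^2\theta<5.18$, that is, $\sin^2\theta>0.16$. Together with Eq.~(\ref{cancel}), this excludes a seesaw vacuum for all values of the couplings with $m_L\neq0$.

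\section{Superspace Formalism}

Superspace provides a check at leading order in $F$. The one-loop K\"ahler potential on the valley is~\cite{Kahler}
\begin{equation}
{\cal K}^{(1)}=-\frac1{32\pi^2}\Tr\,\cM^\dagger\cM\Bigl(\ln\frac{\cM^\dagger\cM}{\Lambda_{UV}^2}-1\Bigr)
=\frac1{32\pi^2}\int_0^{\Lambda_{UV}^2}dt\,\ln\det(t+\cM^\dagger\cM)+{\rm const},
\end{equation}
up to terms that vanish for a large cutoff $\Lambda_{UV}$. Eliminating the auxiliary field of $X$ gives $V=-F^2\partial_x\partial_{\bar x}{\cal K}^{(1)}$. For $n_+=1$ we have $\partial_x\ln\det(t+\cM^\dagger\cM)=H$, and Eq.~(\ref{flow}) then yields
\begin{equation}
V=-\frac{F^2}{32\pi^2}\int dt\,tG^2+O(F^4).
\end{equation}
This agrees with the expansion of Eq.~(\ref{V}).

This form also gives an intuitive reading of the sixth power. The force on $x$ is a third derivative of ${\cal K}^{(1)}$. The heavy state contributes a term of order $1/M$. The light masses depend on $x$ only through the mixing, so each derivative costs a factor $\theta^2$, and they contribute a term of order $\theta^6/\mu_1$. A balance requires $\mu_1\lesssim\theta^6M$. The component calculation turns this estimate into an inequality that holds at all orders in $F$.

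\section{Conclusion}

The modified O'Raifeartaigh model does support the generalized seesaw mechanism, but not in its SUSY vacuum and not with a single flavor. With a second left-handed field, the one-loop potential can hold $X$ at the point where the type I and type II contributions nearly cancel. The resulting vacua preserve matter parity and can have any neutrino spectrum allowed by oscillation data. Stationarity requires a light mass of at most order $m_D^6/M^5$, and this order is attained.

The bound restricts the seesaw scale strongly. For one right-handed neutrino with $m_D=174$~GeV, light states of at least $0.01$~eV that mix with it require $M\lesssim10^5$~GeV.

Our statements on the SUSY-breaking branch concern the one-loop potential of the weakly coupled model (\ref{W}), with tree-level masses. Gauge interactions, gravity, higher loops and the lifetime of the vacua have not been treated. The condition $y<1$ limits $F$ to the order of $\mu_i^2/\theta^2$, so a realistic theory would need a further source of SUSY breaking, whose effect on $X$ would have to be included. The constants $81$ and $100$ have not been optimized. For true minima, the best constant in Eq.~(\ref{bound1}) lies between $\sqrt{2/5}$ and $\ln4$, and its exact value remains open.

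\end{document}
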